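\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\sr}{\sqrt{\varrho}\,}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{A short proof of global well-posedness for the 2D nonhomogeneous
incompressible nematic liquid crystal flows with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonhomogeneous incompressible nematic liquid crystal flows in $\R^2$
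whose density vanishes at infinity. Liu, Liu, Tan and Zhong proved that large
data generate a unique global strong solution when the initial director stays
in a compact part of an open hemisphere. We give a short, self-contained proof
of their theorem, including its regularity and decay statements. The rigidity
theorem for the director is replaced by the expansion of one square, and the
construction rests on two differential inequalities that involve neither
spatial weights nor a lower bound for the density. We also show that the
velocity converges uniformly in space to the mean velocity of the fluid.
\end{abstract}

\section{Introduction}

A nematic liquid crystal is a fluid of elongated molecules that tend to point
in a common direction. In the continuum theory of Ericksen \cite{Er} and Leslie
\cite{Le}, this direction is a unit vector field which is carried by the flow
and acts on it through an elastic stress. We consider the simplified model
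with variable density,
\begin{equation}\label{sys}
\begin{cases}
\varrho_t+\dv(\varrho u)=0,\\
\varrho u_t+\varrho u\cdot\nabla u-\Delta u+\nabla P=-\dv(\nabla d\odot\nabla d),\\
d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\\
\dv u=0,\qquad |d|=1,
\end{cases}
\end{equation}
in $\R^2\times(0,\infty)$. The unknowns are the density $\varrho\ge0$, the
velocity $u\in\R^2$, the pressure $P$ and the director
$d\in\mathbb S^2\subset\R^3$, and
$(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. As in \cite{LLTZ},
the physical constants are set equal to one. The initial conditions are
\begin{equation}\label{ic}
(\varrho,\varrho u,d)(t)\to(\varrho_0,\varrho_0u_0,d_0)
\quad\text{in }\mathcal D'(\R^2)\text{ as }t\downarrow0 .
\end{equation}
As usual in the presence of vacuum, the initial velocity is prescribed through
the momentum.

For constant density, global weak solutions were constructed by Lin--Lin--Wang
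\cite{LLW} and Hong \cite{Ho}. The harmonic map heat flow can blow up in two
dimensions \cite{CDY}, so global regularity calls for a restriction on $d_0$.
Lei--Li--Zhang \cite{LLZ} showed, through a rigidity theorem proved by
concentration compactness, that a sufficient one is
\begin{equation}\label{geo}
d_{03}\ge\varepsilon_0\quad\text{for some constant }\varepsilon_0>0 .
\end{equation}

For variable density, strong solutions in bounded domains were studied by
Wen--Ding \cite{WD}, and Li \cite{Li} obtained global strong solutions in the
plane under \eqref{geo} when the density is bounded below. With vacuum at
infinity the energy controls no $L^p$ norm of $u$. This case was treated by
L\"u--Shi--Zhong \cite{LSZ} for the Navier--Stokes equations, by Li--Liu--Zhong
\cite{LiLZ} for \eqref{sys} with small energy, and by Liu--Liu--Tan--Zhong
\cite{LLTZ} for large data satisfying \eqref{geo}. Recently Lei--Wang \cite{LW}
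removed the angle condition for $\mathbb S^1$-valued directors; in the
far-field vacuum case they follow the scheme of \cite{LSZ,LLTZ}. Our purpose is
to give a much shorter proof of the theorem of \cite{LLTZ}.

\begin{definition}
We call $(\varrho,u,P,d)$ a strong solution if the derivatives occurring in
\eqref{sys} are locally integrable functions and the equations hold almost
everywhere. Pressures that differ by a function of $t$ are identified.
\end{definition}

Write $B_R=\{|x|<R\}$ and $\bar x=(e+|x|^2)^{1/2}\ln^2(e+|x|^2)$. We normalize
the mass and fix $N_0>0$ so that
\begin{equation}\label{mass}
\int_{\R^2}\varrho_0\,\mathrm dx=1,\qquad
\int_{B_{N_0}}\varrho_0\,\mathrm dx\ge\frac12 .
\end{equation}
The initial energy and the mean velocity are
\[
E_0=\int_{\R^2}\big(\varrho_0|u_0|^2+|\nabla d_0|^2\big)\,\mathrm dx,\qquad
U=\int_{\R^2}\varrho_0u_0\,\mathrm dx .
\]

\begin{theorem}\label{main}
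Let $q>2$ and $a>1$. Suppose that \eqref{geo} and \eqref{mass} hold and that
\begin{equation}\label{data}
\begin{cases}
\varrho_0\ge0,\quad \bar x^a\varrho_0\in L^1\cap H^1\cap W^{1,q},\quad
\sqrt{\varrho_0}\,u_0,\ \nabla u_0\in L^2,\quad \dv u_0=0,\\
|d_0|=1,\quad \bar x^{a/2}\nabla d_0,\ \nabla^2d_0\in L^2 .
\end{cases}
\end{equation}
Then \eqref{sys}--\eqref{ic} has exactly one global strong solution such that,
for every $T<\infty$,
\begin{equation}\label{reg}
\begin{cases}
0\le\varrho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\qquad
\bar x^a\varrho\in L^\infty(0,T;L^1\cap H^1\cap W^{1,q}),\\
\sr u,\ \nabla u,\ \sqrt t\,\nabla^2u,\ \sqrt t\,\nabla P\in L^\infty(0,T;L^2),\\
\bar x^{a/2}\nabla d,\ \nabla^2d,\ \sqrt t\,\nabla d_t,\ \sqrt t\,\nabla^3d
\in L^\infty(0,T;L^2),\\
\nabla^2u,\ \nabla P,\ \sr u_t,\ \sqrt t\,\nabla u_t\in L^2(0,T;L^2),\\
\bar x^{a/2}\nabla^2d,\ \nabla^3d,\ \nabla d_t,\ \sqrt t\,\nabla^2d_t
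\in L^2(0,T;L^2),\\
\nabla u\in L^{\frac{q+1}q}(0,T;W^{1,q}),\quad
\nabla P\in L^{\frac{q+1}q}(0,T;L^q),\quad
\sqrt t\,\nabla u\in L^2(0,T;W^{1,q}),
\end{cases}
\end{equation}
and, for some radius $N_1$,
\begin{equation}\label{ball}
\inf_{0\le t\le T}\int_{B_{N_1}}\varrho(x,t)\,\mathrm dx\ge\frac14 .
\end{equation}
One may take $N_1=N_0+8T(1+E_0)^{1/2}$. With a constant $C$ depending only on
the data, for $t>0$,
\begin{equation}\label{decay}
\begin{cases}
\|\sr u_t\|_{L^2}+\|\nabla d_t\|_{L^2}+\|\nabla u\|_{L^2}+\|\nabla^2d\|_{L^2}
\le Ct^{-1/2},\\
\|d_t+U\cdot\nabla d\|_{L^2}+\|u-U\|_{L^\infty}\le Ct^{-1/2},\\
\|\nabla^2u\|_{L^2}+\||\nabla d||\nabla^2d|\|_{L^2}+\|\nabla P\|_{L^2}\le Ct^{-1}.
\end{cases}
\end{equation}
If $d_0-d_\infty\in L^2$ for some constant $d_\infty\in\mathbb S^2$, or if
$U=0$, then also
\begin{equation}\label{dt}
\|d_t\|_{H^1}\le Ct^{-1/2}.
\end{equation}
\end{theorem}

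\begin{remark}
The statement in \cite[Theorem 1.2]{LLTZ} (arXiv version) contains the
hypothesis $d_0\in L^2$, which no unit vector field satisfies. If it is read as
$d_0-d_\infty\in L^2$, as in \cite{LW}, then Theorem \ref{main} gives all the
conclusions stated there. If it is simply deleted, Theorem \ref{main} still
gives all of them except the decay of $\|d_t\|_{L^2}$ when $U\ne0$, and that
assertion is then false in general (Remark \ref{ex}). Our radius $N_1$ depends
on the whole energy $E_0$. Only the kinetic part is named in the statement in
\cite{LLTZ}, but the proof there uses the whole energy as well.
\end{remark}

Let us describe the argument and its sources. The proof in \cite{LLTZ} builds
a weighted local theory with vacuum on expanding balls. It then derives a
second family of estimates on $\R^2$, among them a quartic estimate for
$|\nabla d||\nabla\Delta d|$, a weighted estimate for $\nabla^3d$ and energy
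estimates for the equations of $u_t$, $d_t$ and $\nabla d_t$. It also invokes
the rigidity theorem of \cite{LLZ}. We need none of these steps, for three
reasons.

First, the coercivity of the tension field follows by expanding a square
(Lemma \ref{coer}). The device is the classical ground state substitution, see
\cite{FS}, with the function $d_3-\varepsilon_0/2$. Division by such a function
is familiar from gradient estimates for harmonic maps \cite{Ch}.

Second, we work with the stress $S=\nabla u-\nabla d\odot\nabla d$ and use the
pointwise bound $|\nabla d|^2\le|\Delta d|$. All coupling terms then fit into
two differential inequalities, \eqref{first} and \eqref{second}, in which $u$
enters only through $\nabla u$ and its material derivative. They apply to
smooth solutions with positive density, uniformly in the lower bound, so no
local theory with vacuum is required. Material derivative estimates go back to
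Hoff \cite{Hoff}. Our treatment of the pressure follows \cite{LSZ} and
Hao--Shao--Wei--Zhang \cite{HSWZ}, and \cite{HSWZ} also reaches vacuum from
positive densities in this way.

Third, the velocity is bounded for $t>0$, so that all estimates for $u_t$ and
$d_t$ can be read off from those for material derivatives. For the
Navier--Stokes equations, Fan--L\"u--Wang \cite{FLW} deduced boundedness from
the cancellation $\int\varrho(u_t+u\cdot\nabla u)\,\mathrm dx=0$ by weighted
Hardy space estimates. We use their cancellation in a short duality argument
(Lemma \ref{bdd}).

Section 2 contains the inequalities we need. Section 3 treats local existence
for smooth data without vacuum, and uniqueness. Section 4 contains the a priori
estimates and the proof of Theorem \ref{main}.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$,
$\int f=\int_{\R^2}f\,\mathrm dx$, $\jx=(1+|x|^2)^{1/2}$ and
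$H^\infty=\bigcap_sH^s$. Bounds on measurable functions of time are understood
for a suitable representative. We use the convention
$(\nabla v)_{ij}=\partial_jv_i$ and set
\[
D_t=\partial_t+u\cdot\nabla,\qquad \dot u=D_tu,\qquad
\tau=\Delta d+|\nabla d|^2d,\qquad S=\nabla u-\nabla d\odot\nabla d .
\]
Thus \eqref{sys} reads $D_t\varrho=0$, $\varrho\dot u+\nabla P=\dv S$,
$D_td=\tau$. Note that
\begin{equation}\label{comm}
\nabla D_tv=D_t\nabla v+\nabla v\,\nabla u,\qquad
|\nabla d|^2=-d\cdot\Delta d\le|\Delta d| .
\end{equation}
We use freely the Gagliardo--Nirenberg inequalities
\[
\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2,\qquad
\|f\|_\infty^2\le C\|f\|_2\|\nabla^2f\|_2,\qquad
\|f\|_\infty^2\le C\|f\|_4\|\nabla f\|_4,
\]
and the boundedness on $L^p$, $1<p<\infty$, of the Riesz transforms and the
Leray projector $\mathbb P$.

Let $V$ be the space of $v\in H^1_\loc$ with
$\|v\|_V=\|v\|_{L^2(B_1)}+\|\nabla v\|_2<\infty$, and let $V_0$ consist of the
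divergence-free fields in $V$. Parts (i) and (ii) below are variants of
\cite[Theorem B.1]{Lions} and of its use in \cite{LL}.

\begin{lemma}\label{V}
{\rm(i)} For $m\ge0$, $s>1$, $\eta>0$ and $1\le p<\infty$,
\[
\int m|v|^p\le C(p,s,\eta)\big(\|m\|_s+\|\jx^\eta m\|_1\big)\|v\|_V^p .
\]
{\rm(ii)} If $0\le m\le M$ and $\int_{B_N}m\ge\frac14$, then
$\|v\|_V\le C(M,N)(\|\sqrt m\,v\|_2+\|\nabla v\|_2)$.

\noindent{\rm(iii)} $H^\infty\cap V_0$ is dense in $V_0$.
\end{lemma}

\begin{proof}
Let $v_R$ be the mean of $v$ on $B_R$. The Poincar\'e--Sobolev inequality gives
$\|v-v_R\|_{L^r(B_R)}\le C_rR^{2/r}\|\nabla v\|_2$ for $r<\infty$. Hence
$|v_{2R}-v_R|\le C\|\nabla v\|_2$ and
$\|v\|_{L^r(B_{2^k})}\le C_r(k+1)4^{k/r}\|v\|_V$ for $k\geq 0$.

(i) We may assume $\|m\|_s+\|\jx^\eta m\|_1=1$. Let $A_0=B_1$ and
$A_k=B_{2^k}\setminus B_{2^{k-1}}$. By interpolation,
$\|m\|_{L^\lambda(A_k)}\le C2^{-k\eta/2}$ for all $\lambda>1$ close to $1$, so
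\[
\int_{A_k}m|v|^p\le C(k+1)^p\,2^{-k\eta/2}\,4^{k/\lambda'}\|v\|_V^p .
\]
Choose $\lambda$ with conjugate exponent $\lambda'>4/\eta$ and sum over $k$.

(ii) We may assume $N\ge1$. Then use
$\frac12|v_N|\le\|\sqrt m\,v\|_2+\sqrt M\,\|v-v_N\|_{L^2(B_N)}$.

(iii) Let $v\in V_0$. Restricting the Fourier transform of $\nabla v$ to
$1/n\le|\xi|\le n$ gives $v^n\in H^\infty\cap V_0$ with
$\nabla v^n\to\nabla v$ in $L^2$. Thus $v^n+c^n\to v$ in $V$ for suitable
constants $c^n$, and it remains to approximate a constant vector $c$. Take a
divergence-free $\phi\in C_c^\infty(B_2)$ equal to $c$ on $B_1$, and put
$\phi_k=k^{-1}\sum_{j=1}^k\phi(2^{-j}x)$. Then $\phi_k=c$ on $B_1$. The
gradients of the summands are supported in disjoint annuli, so
$\|\nabla\phi_k\|_2^2=k^{-1}\|\nabla\phi\|_2^2\to0$.
\end{proof}

Suppose that at some time the momentum equation holds, with
$\varrho\in L^\infty$, $\jx\varrho\in L^1$ and $\sr\dot u,S,\nabla P\in L^2$.
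Testing it with $v\in H^\infty\cap V_0$ and using (i) and (iii), we obtain
\begin{equation}\label{weak}
\int\varrho\dot u\cdot v+\int S:\nabla v=0\qquad\text{for all }v\in V_0 .
\end{equation}

The div-curl theorem \cite{CLMS} states that
$\|E\cdot B\|_{\mathcal H^1}\le C\|E\|_2\|B\|_2$ whenever $\dv E=0$ and
$\operatorname{curl}B=0$. We use it in the following form.

\begin{lemma}\label{dc}
If $u,v\in H^\infty$, $\dv u=0$ and $\nabla P\in L^2$, then
\[
\Big|\int\nabla P\cdot(v\cdot\nabla u)\Big|
\le C\|\nabla P\|_2\|\nabla u\|_2\|\nabla v\|_2 .
\]
\end{lemma}

\begin{proof}
By density we may assume $P\in C_c^\infty$. Integrate by parts and apply the
theorem to $\dv(v\cdot\nabla u)=\sum_j\partial_ju\cdot\nabla v_j$. Conclude by
$\mathcal H^1$--$BMO$ duality \cite[Chapter IV]{St} and the Poincar\'e
inequality $\|P\|_{BMO}\le C\|\nabla P\|_2$.
\end{proof}

The last lemma replaces the rigidity theorem of \cite{LLZ}. Its constant does
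not depend on the energy.

\begin{lemma}\label{coer}
If $|d|=1$, $\nabla d\in H^\infty$ and $d_3\ge\varepsilon_0>0$, then
$\|\nabla^2d\|_2^2\le13\,\varepsilon_0^{-3}\|\tau\|_2^2$.
\end{lemma}

\begin{proof}
Since $\tau\perp d$, we have
$\|\nabla^2d\|_2^2=\|\Delta d\|_2^2=\|\tau\|_2^2+\|\nabla d\|_4^4$. Put
$c=\varepsilon_0/2$ and $\phi=d_3-c\in[c,1]$, so that
$\Delta\phi=\tau_3-(\phi+c)|\nabla d|^2$. Expanding the square and integrating
the cross term by parts,
\[
0\le\int\Big|\nabla^2d-\nabla d\otimes\frac{\nabla\phi}{\phi}\Big|^2
=\|\nabla^2d\|_2^2+\int|\nabla d|^2\frac{\Delta\phi}{\phi}
=\|\tau\|_2^2+\int\frac{\tau_3|\nabla d|^2-c|\nabla d|^4}{\phi}.
\]
Now $\tau_3|\nabla d|^2\le\frac c2|\nabla d|^4+\frac1{2c}|\tau|^2$ and
$c\le\phi\le1$. Therefore
$\frac c2\|\nabla d\|_4^4\le(1+\frac1{2c^2})\|\tau\|_2^2$, and the claim follows
because $\varepsilon_0\le1$.
\end{proof}

\section{Local existence and uniqueness of solutions}

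\subsection{Smooth solutions without vacuum}

We need local existence only for smooth data with positive density. This is a
routine application of the energy method, which we include for completeness.

\begin{proposition}\label{local}
Let $\varrho_0=\delta+\sigma_0$, where $0<\delta\le1$ is a constant and
$0\le\sigma_0\in H^\infty$. Let $u_0\in H^\infty\cap V_0$,
$\nabla d_0\in H^\infty$, $|d_0|=1$ and $d_{03}\ge\varepsilon_0$. Then
\eqref{sys} has a solution with these data on an interval $[0,T^*)$, such that
$\sigma=\varrho-\delta\ge0$, $d_3\ge\varepsilon_0$ and
$\sigma,u,d-d_0,\nabla P\in C^\infty([0,T^*);H^\infty)$. If $T^*<\infty$, then
\begin{equation}\label{crit}
\sup_{t<T^*}\big(\|u\|_\infty+\|\nabla d\|_\infty\big)
+\int_0^{T^*}\big(\|\nabla u\|_\infty+\|u_t\|_{H^1}^2\big)\,\mathrm dt=\infty .
\end{equation}
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\delta$ and $d_0$. Put $z=d-d_0$ and
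\[
f=-\varrho u\cdot\nabla u-\dv(\nabla d\odot\nabla d),\qquad
g=\Delta d_0-u\cdot\nabla d+|\nabla d|^2d .
\]
Let $J$ be the Fourier projection onto $|\xi|\le k$. We solve
\begin{equation}\label{fr}
\sigma_t=-J(u\cdot\nabla\sigma),\qquad
J\mathbb P(\varrho u_t)=\Delta u+J\mathbb Pf,\qquad z_t=\Delta z+Jg
\end{equation}
in $JL^2\times J\mathbb PL^2\times JL^2$ with data $(J\sigma_0,Ju_0,0)$. As long
as $\varrho>\delta/2$, the operator $J\mathbb P\varrho$ is coercive on
$J\mathbb PL^2$, so \eqref{fr} is an ordinary differential equation with smooth
right-hand side. For integers $s\ge3$ let
\[
\mathcal N_s=1+\|\sigma\|_{H^s}^2+\|u\|_{H^s}^2+\|z\|_{H^{s+1}}^2,\qquad
M=\|\sigma\|_{W^{1,\infty}}+\|u\|_\infty+\|d\|_{W^{1,\infty}} .
\]
We recall Moser's inequalities \cite[Chapter 13, \S3]{Ta}: for $j\ge1$,
\begin{align*}
\|\nabla^j(vw)\|_2&\le C\big(\|v\|_\infty\|\nabla^jw\|_2
+\|w\|_\infty\|\nabla^jv\|_2\big),\\
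\|[\nabla^j,v]w\|_2&\le C\big(\|\nabla v\|_\infty\|\nabla^{j-1}w\|_2
+\|w\|_\infty\|\nabla^jv\|_2\big).
\end{align*}
Since $\varrho u\cdot\nabla u=\dv(\varrho u\otimes u)-(u\cdot\nabla\sigma)u$, the
first one gives $\|f\|_{H^{s-1}}^2+\|g\|_{H^s}^2\le C(s,M)\mathcal N_s$. By
Leibniz' rule and Sobolev embedding,
$\|[\nabla^j,\varrho]u_t\|_2\le C\|\sigma\|_{H^s}\|u_t\|_{H^{s-2}}$ for
$j\le s-1$. Apply $\nabla^j$ to the three equations \eqref{fr} and test them with
$\nabla^j\sigma$ $(j\le s)$, $\nabla^ju_t$ $(j\le s-1)$ and $\nabla^jz_t$
$(j\le s)$, respectively. Using the second Moser inequality for the transport
term, we get, with $c=c(\delta)>0$,
\begin{equation}\label{Hs}
\mathcal N_s'+c\|u_t\|_{H^{s-1}}^2\le
C(s,M)\big(1+\|\nabla u\|_\infty+\|u_t\|_{H^{s-2}}^2\big)\mathcal N_s .
\end{equation}

The quantities $M$, $\|\nabla u\|_\infty$ and $\|\sigma_t\|_\infty$ are bounded
in terms of $\mathcal N_3$. So is $\|u_t\|_{H^1}$, as one sees from the tests
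with $u_t$ and $\nabla u_t$ without integrating $\Delta u$ by parts. Hence, for
large $k$, $\mathcal N_3$ stays bounded and $\varrho>\delta/2$ on a time interval
independent of $k$. By induction on $s$, \eqref{Hs} bounds every
$\mathcal N_s$ and every $\int\|u_t\|_{H^{s-1}}^2\,\mathrm dt$ on the same
interval. The Arzel\`a--Ascoli theorem lets us send $k\to\infty$, and we set
$\nabla P=(I-\mathbb P)(f-\varrho u_t)$. Smoothness in time follows by
differentiating the equations.

The function $\sigma$ is transported, so $\sigma\ge0$. Moreover
\[
(D_t-\Delta)(|d|^2-1)=2|\nabla d|^2(|d|^2-1),\qquad
(D_t-\Delta)d_3=|\nabla d|^2d_3 .
\]
The maximum principle for bounded solutions gives $|d|=1$ and $d_3\ge0$, and
then $d_3\ge\varepsilon_0$.

Finally, take a maximal solution, and suppose that $T^*$ and the left side of
\eqref{crit} are finite. Then $\|\nabla\sigma\|_\infty$, and hence $M$, is
bounded. Inequality \eqref{Hs} holds for the solution itself, so the same
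induction bounds every $\mathcal N_s$ up to $T^*$. The construction can then be
restarted at $T^*$, a contradiction.
\end{proof}

\subsection{Uniqueness}

The difference of the densities is measured in a weighted norm, as in
\cite{LL,LLTZ}.

\begin{proposition}\label{uniq}
Let $(\varrho,u,P,d)$ and $(\tilde\varrho,\tilde u,\tilde P,\tilde d)$ be strong
solutions of \eqref{sys}--\eqref{ic} on $(0,T)$ with the same data, both
satisfying \eqref{reg} and \eqref{ball}. If $u\in L^2(0,T;L^\infty)$ and
$\sqrt t\,\dot u\in L^2(0,T;V)$, then they coincide.
\end{proposition}

\begin{proof}
Put $r=\tilde\varrho-\varrho$, $w=\tilde u-u$, $z=\tilde d-d$ and
$I(t)=\int_0^t\|w\|_V^2\,\mathrm ds$. By Lemma \ref{V}(ii), $u$ and $\tilde u$
belong to $L^\infty(0,T;V)$. Also $\|\nabla u\|_\infty\in L^1(0,T)$, and
$\beta=\|\nabla d\|_\infty+\|\nabla\tilde d\|_\infty\in L^4(0,T)$. Fix
$b\in(1,a)$. Lemma \ref{V}(i), with $m=\jx^{2b}|\nabla\tilde\varrho|^2$,
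$|\nabla d|^2+|\nabla\tilde d|^2$ and $\jx^{-2b}$, gives uniformly in time
\begin{equation}\label{mult}
\|\jx^b|\nabla\tilde\varrho|\,v\|_2+\|(|\nabla d|+|\nabla\tilde d|)\,v\|_2
+\|\jx^{-b/2}v\|_4\le C\|v\|_V .
\end{equation}

Test $r_t+u\cdot\nabla r=-w\cdot\nabla\tilde\varrho$ with $\jx^{2b}r$. By
\eqref{mult} and Gronwall's inequality,
\begin{equation}\label{r}
\|\jx^br(t)\|_2\le C\int_0^t\|w\|_V\,\mathrm ds\le C\big(tI(t)\big)^{1/2}.
\end{equation}

By \eqref{mult}, $d_t$ and $\tilde d_t$ belong to $L^\infty(0,T;L^2)$. Hence
$z\in C([0,T];H^1)$ and $z(0)=0$. The right side of
\[
z_t-\Delta z=-w\cdot\nabla\tilde d-u\cdot\nabla z
+|\nabla\tilde d|^2\tilde d-|\nabla d|^2d
\]
has $L^2$ norm at most
$C\|w\|_V+(\|u\|_\infty+\beta)\|\nabla z\|_2+\beta^2\|z\|_2$. Testing with
$z-\Delta z$ gives
\begin{equation}\label{z}
\ddt\|z\|_{H^1}^2\le C_1\|w\|_V^2+C\big(1+\|u\|_\infty^2+\beta^4\big)\|z\|_{H^1}^2 .
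\end{equation}

Next, subtract the two identities \eqref{weak} with $v=w$. The flux
$\tilde\varrho\tilde u|w|^2$ is integrable by Lemma \ref{V}(i), so
\[
\frac12\ddt\int\tilde\varrho|w|^2+\|\nabla w\|_2^2
=-\int r\dot u\cdot w-\int\tilde\varrho(w\cdot\nabla u)\cdot w
+\int(\nabla\tilde d\odot\nabla\tilde d-\nabla d\odot\nabla d):\nabla w .
\]
By \eqref{mult} and \eqref{r}, the first term on the right is at most
$C(tI)^{1/2}\|\dot u\|_V\|w\|_V$. Lemma \ref{V}(ii) and Young's inequality
yield, for some $c>0$,
\begin{equation}\label{w}
\ddt\int\tilde\varrho|w|^2+c\|w\|_V^2\le
C(1+\|\nabla u\|_\infty)\int\tilde\varrho|w|^2+C\beta^2\|\nabla z\|_2^2
+Ct\|\dot u\|_V^2\,I .
\end{equation}
By \eqref{z} and \eqref{w}, the function
$G=\int\tilde\varrho|w|^2+\frac c{2C_1}\|z\|_{H^1}^2+\frac c2I$ satisfies
$G'\le\lambda G$ with $\lambda\in L^1(0,T)$.

It remains to check that $G(0+)=0$. As $t\downarrow0$, the field
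$\tilde\varrho w=\tilde\varrho\tilde u-\varrho u-ru$ tends to $0$ in
$\mathcal D'$. It is bounded in $H^1_\loc$, so it tends to $0$ in $L^2_\loc$.
In addition $\int_{|x|>R}\tilde\varrho|w|^2\le CR^{-1/2}$, by Lemma \ref{V}(i)
with $m=\jx^{1/2}\tilde\varrho$. Thus $G(0+)=0$ and $G\equiv0$. It follows that
$w$, $z$ and $r$ vanish, and then $\nabla\tilde P=\nabla P$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first regularize the data of Theorem \ref{main}. Choose
$0\le\sigma_0^n\in C_c^\infty$ and, by Lemma \ref{V}(iii),
$u_0^n\in H^\infty\cap V_0$ such that
\[
\bar x^a\sigma_0^n\to\bar x^a\varrho_0\ \text{ in }L^1\cap H^1\cap W^{1,q},
\qquad u_0^n\to u_0\ \text{ in }V .
\]
Then choose $\delta_n\in(0,1]$ with $\delta_n(1+\|u_0^n\|_2^2)\to0$, and put
$\varrho_0^n=\delta_n+\sigma_0^n$. Let $d_0^n=j_n*d_0/|j_n*d_0|$, where $j_n$ is
a standard mollifier. Since $j_n*d_0$ takes values in the convex set
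$\{|y|\le1,\ y_3\ge\varepsilon_0\}$, the field $d_0^n$ satisfies \eqref{geo} and
$\nabla d_0^n\in H^\infty$. Moreover $d_0^n\to d_0$ uniformly,
$\nabla d_0^n\to\nabla d_0$ in $L^2$, and $\bar x^{a/2}\nabla d_0^n$ and
$\nabla^2d_0^n$ are bounded in $L^2$. By Lemma \ref{V}(i) the initial energies
$E_0^n$ converge to $E_0$. After discarding finitely many $n$,
\begin{equation}\label{n}
\|\sigma_0^n\|_1E_0^n\le1+E_0,\qquad\int_{B_{N_0}}\sigma_0^n\ge\frac38 .
\end{equation}

In Subsections 4.1 and 4.2, $(\varrho,u,P,d)$ is the solution given by
Proposition \ref{local} for these data, and we omit the index $n$. Constants
$C$ are independent of $n$ and of time. Constants $C_T$ may also depend on $T$.

\subsection{Lower order estimates}

The density is transported, so $\|\varrho\|_\infty\le C$. Put
$W=|\nabla u|+|\nabla^2d|$ and
\[
X=\|\nabla u\|_2+\|\nabla^2d\|_2,\qquad
Y=\|\sr\dot u\|_2+\|\nabla^3d\|_2+X^2,\qquad
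Z=\|\nabla\dot u\|_2+\|\nabla^4d\|_2 .
\]
Note that $X\le Y^{1/2}$. Test the momentum equation with $u$, and test
$D_t\nabla d=\nabla\tau-\nabla d\,\nabla u$ with $\nabla d$. The coupling terms
cancel in the sum, and
\[
\frac12\ddt\big(\|\sr u\|_2^2+\|\nabla d\|_2^2\big)+\|\nabla u\|_2^2+\|\tau\|_2^2=0 .
\]
With Lemma \ref{coer}, this gives
\begin{equation}\label{energy}
\|\sr u\|_2^2+\|\nabla d\|_2^2\le E_0^n,\qquad\int_0^{T^*}X^2\,\mathrm dt\le C .
\end{equation}

All nonlinear terms below are controlled by the next lemma. Define $R_1$,
$R_2$ and $Q$ by
\begin{equation}\label{RQ}
D_t\nabla^kd-\Delta\nabla^kd=R_k,\qquad D_tS=\nabla\dot u-Q .
\end{equation}

\begin{lemma}\label{static}
At each time,
\begin{gather}
\|\nabla d\|_4^2+\|S\|_2\le CX,\qquad\|W\|_4^2\le CXY,\qquad
\|R_1\|_2\le CXY^{1/2},\label{s1}\\
\|\nabla d\|_\infty^2+\||\nabla d||\nabla^2d|\|_2+\|\nabla^2u\|_2+\|\nabla P\|_2
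+\|D_t\nabla d\|_2\le CY,\label{s2}\\
\|R_2\|_2+\|Q\|_2\le CY^{3/2}.\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{comm}, $|\nabla d|^2+|S|\le CW$, which gives the first bound in
\eqref{s1}. By interpolation and \eqref{energy},
$\|\nabla d\|_\infty^2\le CY$ and
$\|\nabla d\|_4\|\nabla^2d\|_4\le CXY^{1/2}\le CY$. Applying $\mathbb P$ and
$I-\mathbb P$ to the momentum equation gives
\begin{equation}\label{stokes}
\|\nabla^2u\|_p+\|\nabla P\|_p\le
C_p\big(\|\varrho\dot u\|_p+\||\nabla d||\nabla^2d|\|_p\big),\qquad 2\le p<\infty .
\end{equation}
Hence $\|\nabla^2u\|_2+\|\nabla P\|_2\le CY$, and so $\|W\|_4^2\le CXY$. Finally,
\[
R_k=\nabla^k(|\nabla d|^2d)-[\nabla^k,u\cdot\nabla]d,\qquad
Q=(\nabla u)^2+D_t(\nabla d\odot\nabla d),
\]
and therefore
\begin{equation}\label{pw}
\begin{gathered}
|R_1|\le CW|\nabla d|,\qquad
|R_2|\le CW^2+C(|\nabla^2u|+|\nabla^3d|)|\nabla d|,\\
|Q|\le W^2+2|\nabla d||D_t\nabla d| .
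\end{gathered}
\end{equation}
The bounds for $R_1$, $D_t\nabla d$, $R_2$ and $Q$ follow, in this order, from
H\"older's inequality.
\end{proof}

\begin{lemma}\label{key}
For $0<t<T^*$,
\begin{equation}\label{XYZ}
(1+t)X^2+t(1+t)Y^2+\int_0^t\big((1+s)Y^2+sY^3+sZ^2\big)\,\mathrm ds\le C .
\end{equation}
\end{lemma}

\begin{proof}
Testing the first equation of \eqref{RQ} with $-\Delta\nabla^kd$ gives
\begin{equation}\label{dk}
\ddt\|\nabla^{k+1}d\|_2^2+\|\nabla^{k+2}d\|_2^2
\le\|R_k\|_2^2+2\|\nabla u\|_2\|\nabla^{k+1}d\|_4^2,\qquad k=1,2 .
\end{equation}

\emph{Step 1.} Let $\Pi=\int\nabla P\cdot(u\cdot\nabla u)$. By Lemma \ref{dc},
$|\Pi|\le CX^2Y$. Since $\dv u_t=0$, testing the momentum equation with
$\dot u$ gives
\begin{equation}\label{t1}
\|\sr\dot u\|_2^2+\int S:\nabla\dot u+\Pi=0 .
\end{equation}
By \eqref{RQ}, $\int S:\nabla\dot u=\frac12\ddt\|S\|_2^2+\int S:Q$. Put
$H=\|S\|_2^2+\|\nabla^2d\|_2^2$. This is comparable to $X^2$, because
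$\|\nabla d\odot\nabla d\|_2\le\|\nabla^2d\|_2$. From \eqref{t1}, \eqref{dk} with
$k=1$, and Lemma \ref{static},
\[
H'+2\|\sr\dot u\|_2^2+\|\nabla^3d\|_2^2\le CXY^{3/2}.
\]
Adding $X^4$ to both sides and using Young's inequality, we obtain
\begin{equation}\label{first}
H'+\tfrac14Y^2\le CX^4\le CX^2H .
\end{equation}
Multiply by $1+t$. Gronwall's inequality and \eqref{energy} give
\begin{equation}\label{XY}
(1+t)X^2+\int_0^t(1+s)Y^2\,\mathrm ds\le C .
\end{equation}

\emph{Step 2.} Write $A=\nabla u$ and $\ddot u=D_t\dot u$. As $A$ is a
trace-free $2\times2$ matrix, $A^2=-(\det A)I$ and $\tr A^3=0$. By \eqref{comm},
$\dv\dot u=\tr A^2$ and
\[
\dv\ddot u=D_t\tr A^2+\tr(\nabla\dot u\,A)=3\tr(\nabla\dot u\,A)-2\tr A^3
=3\dv(\dot u\cdot\nabla u).
\]
Thus $\ddot u-3\dot u\cdot\nabla u$ is orthogonal to $\nabla P$, and testing the
momentum equation with $\ddot u$ gives
\[
\frac12\ddt\|\sr\dot u\|_2^2+\int S:\big(D_t\nabla\dot u+\nabla\dot u\,A\big)
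+3\int\nabla P\cdot(\dot u\cdot\nabla u)=0 .
\]
Subtract this from the time derivative of \eqref{t1}. The terms
$\int S:D_t\nabla\dot u$ cancel, and \eqref{RQ} leaves
\[
\ddt\Big(\frac12\|\sr\dot u\|_2^2+\Pi\Big)+\|\nabla\dot u\|_2^2
=\int Q:\nabla\dot u+\int S:(\nabla\dot u\,A)
+3\int\nabla P\cdot(\dot u\cdot\nabla u).
\]
By Lemmas \ref{static} and \ref{dc}, the right side is at most $CY^{3/2}Z$.
The right side of \eqref{dk} with $k=2$ is at most $CY^3+CY^{3/2}Z$, and
$(H^2)'\le CX^6\le CY^3$ by \eqref{first}. Since $|\Pi|\le CX^2Y$, we can fix a
constant $K$ so large that
\[
F=\tfrac12\|\sr\dot u\|_2^2+\Pi+\|\nabla^3d\|_2^2+KH^2
\]
is comparable to $Y^2$. Young's inequality then gives
\begin{equation}\label{second}
F'+\tfrac14Z^2\le CY^3\le CYF .
\end{equation}
By \eqref{XY} and the Cauchy--Schwarz inequality,
$\int_{t/2}^tY\,\mathrm ds\le C$. Hence $F(t)\le CF(s)$ for $t/2\le s\le t$.
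Multiplying by $1+s$ and integrating over these $s$, we get $t(1+t)Y^2\le C$.
In particular $tY\le C$, so $\int_0^tsY^3\,\mathrm ds\le C$. The bound for $Z$
follows on multiplying \eqref{second} by $t$ and integrating.
\end{proof}

\subsection{Higher order estimates}

Fix $T<\infty$. The estimates of this subsection hold on $[0,T]\cap[0,T^*)$.

\begin{lemma}\label{lip}
We have $\int\jx\sigma\le C(1+t)$, and $\int_{B_{N_1}}\sigma\ge\frac14$ for
$N_1=N_0+8T(1+E_0)^{1/2}$. Moreover,
\begin{gather}
\|u\|_V\le C_T,\qquad\|\dot u\|_V\le C_T(Y+Z),\label{uV}\\
\int\Big(\big(\|\nabla u\|_{W^{1,q}}+\|\nabla P\|_q\big)^{\frac{q+1}q}
+t\|\nabla u\|_{W^{1,q}}^2\Big)\,\mathrm dt\le C_T .\label{Lq}
\end{gather}
\end{lemma}

\begin{proof}
The function $\sigma$ is transported and has compact support. For a Lipschitz
function $\varphi(x)$, \eqref{n} and \eqref{energy} give
\[
\Big|\ddt\int\sigma\varphi\Big|\le\|\nabla\varphi\|_\infty\int\sigma|u|
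\le\|\nabla\varphi\|_\infty(1+E_0)^{1/2}.
\]
The first two claims follow by taking $\varphi=\jx$, and then the radial cutoff
that decreases linearly from $1$ at $|x|=N_0$ to $0$ at $|x|=N_1$. Now
\eqref{uV} follows from Lemma \ref{V}(ii).

For $2\le p<\infty$, Lemma \ref{V}(i) and the bound
$\sqrt\delta\,\|\dot u\|_2\le Y$ give
\[
\|\varrho\dot u\|_p\le\|\sigma\dot u\|_p+C_p\,\delta\|\dot u\|_{H^1}\le C_{T,p}(Y+Z).
\]
Fix $\theta\in(\frac2{q+1},\frac2q)$ and define $p<\infty$ by
$\frac1q=\frac\theta2+\frac{1-\theta}p$. We interpolate $\varrho\dot u$ between
$L^2$ and $L^p$, and use
$\||\nabla d||\nabla^2d|\|_q\le C\|\nabla d\|_{H^1}\|\nabla^2d\|_{H^1}\le C(1+Y)$.
Then \eqref{stokes} yields
\[
\|\nabla u\|_{W^{1,q}}+\|\nabla P\|_q\le C_T\big(1+Y^\theta(Y+Z)^{1-\theta}\big)
\le C_T\,t^{-\frac{1-\theta}2}\big(1+Y+\sqrt t\,Z\big).
\]
The last bracket is bounded in $L^2_t$ by \eqref{XYZ}. Since
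$\frac{1-\theta}2+\frac12<\frac q{q+1}$, H\"older's inequality gives \eqref{Lq}.
\end{proof}

\begin{lemma}\label{weights}
We have
\[
\|\bar x^a\sigma\|_{L^1\cap H^1\cap W^{1,q}}+\|\bar x^{a/2}\nabla d\|_2^2
+\int_0^t\|\bar x^{a/2}\nabla^2d\|_2^2\,\mathrm ds\le C_T .
\]
\end{lemma}

\begin{proof}
Put $\Lambda=1+\|\nabla u\|_\infty$. By \eqref{Lq},
$\int\Lambda\,\mathrm dt\le C_T$, and by \eqref{uV}, $|u|\le C_T\Lambda\jx$. As
$|\nabla\bar x|\le C\bar x/\jx$, we have $|D_t\bar x|\le C_T\Lambda\bar x$. Also
$D_t\sigma=0$ and $|D_t\nabla\sigma|\le\Lambda|\nabla\sigma|$. Hence
$\bar x^a\sigma$ and $\bar x^a|\nabla\sigma|$ grow by at most a factor $C_T$ along
particle paths. The flow preserves area, so the bound for $\sigma$ follows.

Next let $\omega=\min\{\bar x^a,L\}$ with $L>0$, so that
$|\nabla\omega|\le C\omega/\jx$. Test the equation for $\nabla d$ in \eqref{RQ}
with $\omega\nabla d$. By \eqref{pw} and Young's inequality,
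\[
\ddt\int\omega|\nabla d|^2+\int\omega|\nabla^2d|^2
\le C_T\big(\Lambda+\|\nabla d\|_\infty^2\big)\int\omega|\nabla d|^2 .
\]
Since $\|\nabla d\|_\infty^2\le CY$, we may apply Gronwall's inequality and let
$L\to\infty$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

\emph{Existence.} First, $T^*=\infty$ for each $n$. Suppose not, and take
$T=T^*$ above. Because $\varrho\ge\delta$, the estimates \eqref{energy},
\eqref{s2} and \eqref{XYZ} show that on $[T^*/2,T^*)$ the functions $u$ and
$\nabla d$ are bounded in $H^2$, and that
$u_t=\dot u-u\cdot\nabla u\in L^2_tH^1$. Together with \eqref{Lq}, this
contradicts \eqref{crit}.

We restore the index $n$. For $0<t_0<T$, Subsections 4.1 and 4.2 bound
\[
\sigma^n\text{ in }L^\infty(0,T;W^{1,q}),\qquad
d^n\text{ in }L^\infty(0,T;H^2_\loc),\qquad
u^n\text{ in }L^\infty(t_0,T;H^2_\loc).
\]
The time derivatives $-u^n\cdot\nabla\sigma^n$, $\tau^n-u^n\cdot\nabla d^n$ and
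$\dot u^n-u^n\cdot\nabla u^n$ are bounded in $L^2_tL^2_\loc$ on the same
intervals. By the Aubin--Lions lemma \cite{Si}, a subsequence satisfies, for all
$t_0$ and $T$,
\[
\varrho^n\to\varrho\text{ in }C([0,T];L^\infty_\loc),\quad
d^n\to d\text{ in }C([0,T];H^1_\loc),\quad
u^n\to u\text{ in }C([t_0,T];H^1_\loc).
\]
Moreover $\dot u^n$, $\sqrt{\varrho^n}\,\dot u^n$ and $\nabla P^n$ converge weakly
in $L^2(t_0,T;L^2_\loc)$ to $\dot u$, $\sr\dot u$ and a gradient $\nabla P$. Hence
the limit is a strong solution of \eqref{sys}. It satisfies \eqref{ic}, because
$(\varrho^nu^n)_t=\varrho^n\dot u^n-\dv(\varrho^nu^n\otimes u^n)$ is bounded in
$L^2(0,T;H^{-1}_\loc)$.

By lower semicontinuity, the limit inherits \eqref{energy}, \eqref{XYZ} and the
bounds of Lemmas \ref{lip} and \ref{weights}, with $\varrho$ in place of
$\sigma$ and $E_0$ in place of $E_0^n$. In particular \eqref{ball} holds, and
$\int\varrho=1$ by the moment bound. Lemma \ref{static} uses only the equations
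at a fixed time, so it also holds for the limit, for almost every $t$. From now
on we work with the limit.

\begin{lemma}\label{bdd}
For $t>0$ we have $\|u-U\|_\infty\le Ct^{-3/8}(1+t)^{-1/8}$.
\end{lemma}

\begin{proof}
Constant vectors belong to $V_0$, so \eqref{weak} gives $\int\varrho\dot u=0$.
Integrating $(\varrho u)_t+\dv(\varrho u\otimes u)=\varrho\dot u$ against
expanding cutoffs, we find $\int\varrho u=U$ for all $t$.

Let $\Psi\in C_c^\infty(\R^2;\R^{2\times2})$. Its orthogonal projection in $L^2$
onto $\{\nabla v:v\in V_0\}$ is $\nabla v=\nabla\Delta^{-1}\mathbb P\dv\Psi$, and
$\|\nabla v\|_4\le C\|\Psi\|_4$. Normalize $v$ by $v(0)=0$. Morrey's inequality
gives $|v(x)|\le C|x|^{1/2}\|\Psi\|_4$, so by \eqref{weak}
\[
\int\nabla u:\Psi=\int(\nabla d\odot\nabla d):\nabla v-\int\varrho\dot u\cdot v
\le C\Big(\|\nabla d\|_{8/3}^2+Y\Big(\int|x|\varrho\Big)^{1/2}\Big)\|\Psi\|_4 .
\]
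Here $\|\nabla d\|_{8/3}^2\le\|\nabla d\|_2\|\nabla d\|_4\le CX^{1/2}$ and
$\int|x|\varrho\le C(1+t)$. By duality, \eqref{s1} and \eqref{XYZ},
\[
\|\nabla u\|_{4/3}\le Ct^{-1/2}(1+t)^{1/4},\qquad
\|\nabla u\|_4\le Ct^{-1/4}(1+t)^{-1/2}.
\]
Sobolev's inequality provides a constant vector $c(t)$ with
$\|u-c\|_4\le C\|\nabla u\|_{4/3}$. Therefore
$\|u-c\|_\infty^2\le C\|\nabla u\|_{4/3}\|\nabla u\|_4$. Finally,
$|U-c|=|\int\varrho(u-c)|\le\|u-c\|_\infty$.
\end{proof}

\emph{Regularity and decay.} Write $\partial_t=D_t-u\cdot\nabla$. From
\eqref{RQ} and Lemma \ref{static},
\begin{align*}
\|\sr u_t\|_2+\|\nabla d_t\|_2&\le C\big(Y+\|u\|_\infty X\big),\\
\|\nabla u_t\|_2+\|\nabla^2d_t\|_2&\le C\big(Z+Y^{3/2}+\|u\|_\infty Y\big),\\
\|d_t+U\cdot\nabla d\|_2&\le C\big(X+\|u-U\|_\infty\big).
\end{align*}
By Lemma \ref{bdd}, $\|u\|_\infty\le C(1+t^{-3/8})$. These inequalities,
\eqref{s2}, \eqref{XYZ} and Lemmas \ref{lip}--\ref{bdd} give \eqref{decay}. They
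also give all of \eqref{reg} except the continuity of $\varrho$ in time.

For the latter, note that $u\in L^1(0,T;C^{1,1-2/q})$. Hence
$\varrho(t)=\varrho_0\circ\Phi_t^{-1}$, where the flow $\Phi_t$ of $u$ preserves
area and $\nabla\Phi_t^{\pm1}$ is bounded and continuous on $\R^2\times[0,T]$.
The operators $f\mapsto f\circ\Phi_t^{-1}$ are uniformly bounded on
$L^1\cap H^1\cap W^{1,q}$, and $t\mapsto f\circ\Phi_t^{-1}$ is continuous in this
space for $f\in C_c^\infty$. By density it is continuous for $f=\varrho_0$.

\emph{Uniqueness.} By Lemma \ref{bdd}, \eqref{uV} and \eqref{XYZ}, we have
$u\in L^2(0,T;L^\infty)$ and $\sqrt t\,\dot u\in L^2(0,T;V)$. So Proposition
\ref{uniq} applies.

\emph{Proof of \eqref{dt}.} For $U=0$ this is contained in \eqref{decay}. Suppose
that $d_0-d_\infty\in L^2$, and put $h=d-d_\infty$. Then $h\in C([0,T];L^2)$,
since $d_t\in L^2(0,T;L^2)$. Test the equation for $d$ with $h$, noting that
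$2d\cdot h=|h|^2$, and the equation for $\nabla d$ with $\nabla d$. By \eqref{s1}
and \eqref{pw},
\begin{align*}
\ddt\|h\|_2^2+2\|\nabla d\|_2^2&=\int|\nabla d|^2|h|^2
\le CX\|h\|_2\|\nabla d\|_2,\\
\ddt\|\nabla d\|_2^2+2\|\nabla^2d\|_2^2&\le C\int W|\nabla d|^2
\le CX\|\nabla d\|_2\|\nabla^2d\|_2 .
\end{align*}
By Young's inequality, $y=\|h\|_2^2+t\|\nabla d\|_2^2$ satisfies $y'\le CX^2y$,
so $y$ is bounded by \eqref{energy}. Thus $\|U\cdot\nabla d\|_2\le Ct^{-1/2}$,
and \eqref{dt} follows from \eqref{decay}. The proof of Theorem \ref{main} is
complete.\qed

\begin{remark}\label{ex}
Estimate \eqref{dt} can fail under \eqref{geo}, \eqref{mass} and \eqref{data}
alone. Let $1<a<2$, $a/2<b<1$ and $U\ne0$, and let
$\vartheta=e^{t\Delta}\jx^{-b}$. For any admissible $\varrho_0$ put
\[
\varrho=\varrho_0(x-Ut),\qquad u=U,\qquad
d=(\sin\vartheta,0,\cos\vartheta)(x-Ut,t).
\]
Since $\vartheta$ is radial, $\dv(\nabla\vartheta\otimes\nabla\vartheta)$ is a
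gradient, so \eqref{sys} holds with a suitable pressure. We have $d_3\ge\cos1$,
and $|\nabla^k\vartheta|\le C_{k,T}\jx^{-b-k}$ on $[0,T]$. This is therefore the
solution of Theorem \ref{main}. As $t\to\infty$, the function
$t^{b/2}\vartheta(\sqrt t\,\cdot,t)$ converges locally to the nonconstant
function $e^\Delta|x|^{-b}$. Hence
$\|U\cdot\nabla d\|_2=2^{-1/2}|U|\,\|\nabla\vartheta\|_2\ge ct^{-b/2}$ for large
$t$. By \eqref{decay}, $\|d_t\|_2\ge ct^{-b/2}-Ct^{-1/2}$, which is not
$O(t^{-1/2})$.
\end{remark}

\end{document}
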